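\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\Ot}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}

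\title[GLUED STABILITY CONDITIONS]{THE HARDER--NARASIMHAN AND SUPPORT PROPERTIES FOR GLUED STABILITY CONDITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the stability function obtained by gluing Bridgeland stability conditions along a semiorthogonal decomposition always has the Harder--Narasimhan property, and we characterise when it has the support property. On a smooth and proper category the support property is automatic if all factors but one are curves, K3 surfaces, or surfaces with a standard stability condition, or carry an algebraic one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The gluing of stability conditions goes back to Collins and Polishchuk in \cite{CP}. One starts with a semiorthogonal decomposition $\D=\langle \D_1,\dots,\D_n\rangle$ and stability conditions $\sigma_i=(Z_i,\A_i)$ on its factors, subject to the condition
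\begin{equation}\label{eq:glue}
\Hom^{\leq 0}_{\D}(\A_i,\A_j)=0 \quad\textnormal{for } i<j.
\end{equation}
The hearts $\A_i$ then generate a heart $\A\subseteq\D$, and the sum of the $Z_i$ is a stability function $Z$ on it. The problem is to decide whether the pair $\gl(\sigma_1,\dots,\sigma_n)\coloneqq(Z,\A)$ is a stability condition. We will show that it is always a pre-stability condition, and that \eqref{eq:glue} alone makes it a stability condition for a large class of decompositions.

Bridgeland's definition in \cite{B1} asks for the existence of Harder--Narasimhan filtrations, and since \cite{KS} one also requires the support property. So far, both have been obtained for glued pairs under extra hypotheses or in particular categories. For $n=2$, the Harder--Narasimhan property is proved in \cite{CP} when $0$ is isolated in $\Im Z_i(\A_i)$ for $i=1,2$, and also when
\begin{equation}\label{eq:CP2}
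\Hom^{\leq 0}_{\D}(\Pd_1(\alpha,\alpha+1],\Pd_2(\alpha,\alpha+1])=0\quad\textnormal{for some }\alpha\in(0,1),
\end{equation}
where $\Pd_i$ is the slicing of $\sigma_i$. Evangelatos and Haiden showed in \cite[Proposition 3.1]{EH} that \eqref{eq:glue} and \eqref{eq:CP2} imply the support property. Condition \eqref{eq:CP2} already fails for some gluings on the category of holomorphic triples over a curve, which were treated in \cite{MRR} by means of explicit quadratic forms and a deformation argument. Beyond \eqref{eq:CP2} there is the sufficient criterion \cite[Theorem 3.5]{EH}, used for ruled surfaces in \cite{DV}. It takes as hypotheses both the Harder--Narasimhan property and a phase bound for the semistable objects of the glued pair.

We begin by proving in Theorem \ref{thm:HN} that every glued pair has the Harder--Narasimhan property, with no assumption on $\D$. The tool is a bound on the mass of subobjects, of the kind introduced by Bayer in \cite{Ba}.

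The support property is more delicate, and it can fail, as we show in the Appendix. The only obstruction is a cancellation between objects of $\A_1$ of phase close to $1$ and objects of $\A_2$ of phase close to $0$. The phase bound of \cite{EH} is one way of excluding it. In Theorem \ref{thm:crit} we give a condition which is necessary as well as sufficient.

In order to verify this condition without knowing the semistable objects of the glued pair, we single out a property of an individual factor. We call a stability condition \emph{regular} if its semistable objects near either end of the heart are detected by morphisms from, respectively to, one fixed object. This property does not involve the way in which the factors are glued. We prove it for the following stability conditions:
\begin{enumerate}
\item[(a)] every numerical stability condition on a smooth projective curve;
\item[(b)] every algebraic stability condition, for instance any stability condition on the category generated by an exceptional object;
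\item[(c)] the standard stability conditions $\sigma_{\omega,B}$ on any smooth projective surface;
\item[(d)] every stability condition in Bridgeland's component of a projective K3 surface.
\end{enumerate}
Putting these steps together, we arrive at our main result.

\begin{theorem}[Theorem \ref{thm:main}]
Let $\D=\langle\D_1,\dots,\D_n\rangle$ and let $\sigma_i$ be stability conditions on the $\D_i$ which satisfy \eqref{eq:glue}.
\begin{enumerate}
\item The pair $\gl(\sigma_1,\dots,\sigma_n)$ is a pre-stability condition.
\item If $\D$ is smooth and proper and all but at most one of the $\sigma_i$ are regular, in particular if all but one are of the types \textup{(a)--(d)}, then it is a stability condition.
\end{enumerate}
\end{theorem}

We do not know whether regularity can be dropped from the second part. The counterexample in the Appendix is proper but not smooth.

The paper is laid out as follows. Section 2 fixes the notation and contains the mass estimates. Section 3 deals with the Harder--Narasimhan property and Section 4 with the support property. In Section 5 we establish regularity in the cases (a)--(d) and deduce the main theorem. The Appendix describes a glued pair without the support property.

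\section{Preliminaries}

All categories and varieties are over $\Co$. We call a triangulated category \emph{smooth and proper} if it is the category of perfect modules over a smooth and proper dg algebra. The main example is $D^b(X)$ for a smooth projective variety $X$.

\subsection{Review of Bridgeland stability conditions}

We refer to \cite{B1} and \cite{MS} for details. Let $\D$ be a triangulated category, let $v\colon K(\D)\to\Lambda$ be a surjection onto a lattice of finite rank, and fix a norm on $\Lambda_\R$.

\begin{definition}
A \emph{pre-stability condition} is a pair $\sigma=(Z,\A)$, where $\A$ is the heart of a bounded t-structure and $Z\colon\Lambda\to\Co$ is a homomorphism, such that:
\begin{enumerate}
\item $Z$ is a \emph{stability function}, i.e.\ every $0\neq E\in\A$ satisfies $Z(E)\coloneqq Z(v(E))\in\R_{>0}e^{i\pi\phi(E)}$ for some $\phi(E)\in(0,1]$;
\item every $0\neq E\in\A$ has a Harder--Narasimhan filtration (HN-filtration, for short).
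\end{enumerate}
It is a \emph{stability condition} if it has the \emph{support property}: there is $C>0$ with $\|v(E)\|\leq C|Z(E)|$ for all semistable objects $E$.
\end{definition}

We write $\Pd$ for the associated slicing and $\phi^{+}(E)$, $\phi^-(E)$ for the extreme phases of the HN-factors of $E$. The \emph{mass} $m(E)$ is the sum of $|Z|$ over these factors.

\begin{remark}\label{rem:basic}
We will use the following standard facts.
\begin{enumerate}
\item For $\alpha\in(0,1)$, the subcategories $(\Pd(\alpha,1],\Pd(0,\alpha])$ form a torsion pair in $\A$. The first is closed under quotients and the second under subobjects.
\item If $I$ is an interval of length $l<1$ with midpoint $\theta$, we set $\ell_I\coloneqq\Re(e^{-i\pi\theta}Z)$. For $E\in\Pd(I)$ we have
$$\cos(\pi l/2)\,m(E)\leq \ell_I(E)\leq |Z(E)|\leq m(E).$$
\item If $\sigma$ has the support property, then $\|v(E)\|\leq Cm(E)$ for all $E$. Moreover, semistable objects have non-zero class in $\Lambda$, so the masses of non-zero objects are bounded away from $0$.
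\end{enumerate}
\end{remark}

The next lemma is a variant of the estimates obtained in \cite{Ba} from Harder--Narasimhan polygons.

\begin{lemma}\label{lem:mass}
Let $(Z,\A)$ be a pre-stability condition and $E\in\A$.
\begin{enumerate}
\item If $F$ is a subobject of $E$, then $-\Re Z(F)\leq m(E)$ and $m(F)\leq \Re Z(F)+3m(E)$.
\item If $F$ is a quotient of $E$, then $m(F)\leq -\Re Z(F)+5m(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first inequality we intersect $F$ with the HN-filtration of $E$, which reduces us to the case that $E$ is semistable of some phase $\phi$. If $\phi=1$, then $Z(F)$ and $Z(E/F)$ lie in $\R_{\leq0}$ and the claim is clear. If $\phi<1$, then $F$ is zero or has phase at most $\phi$, and $\Im Z(F)\leq\Im Z(E)$. Therefore $-\Re Z(F)\leq|\cot(\pi\phi)|\,\Im Z(E)\leq m(E)$.

Now let $F$ be a subobject or a quotient of $E$. Consider $0\to F'\to F\to F''\to0$ with $F'\in\Pd(\frac12,1]$ and $F''\in\Pd(0,\frac12]$. Applying $|z|\leq|\Re z|+|\Im z|$ to each HN-factor gives
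$$m(F)\leq-\Re Z(F')+\Re Z(F'')+\Im Z(F),\qquad\textnormal{where }\Im Z(F)\leq m(E).$$
If $F\subseteq E$, the right-hand side equals $\Re Z(F)-2\Re Z(F')+\Im Z(F)$, and we apply the first inequality to $F'$. If $F$ is a quotient, we write it as $-\Re Z(F)+2\Re Z(F'')+\Im Z(F)$. The first inequality, applied to $\Ker(E\to F'')$, gives $\Re Z(F'')\leq 2m(E)$.
\end{proof}

Combining this with Remark \ref{rem:basic}(3), we obtain the following.

\begin{corollary}\label{cor:finite}
Let $(Z,\A)$ be a stability condition, $E\in\A$ and $t\in\R$. The subobjects $F\subseteq E$ with $\Re Z(F)\leq t$ have only finitely many classes in $\Lambda$.
\end{corollary}

\subsection{Review of gluing}

In a semiorthogonal decomposition $\D=\langle\D_1,\dots,\D_n\rangle$ we have $\Hom(\D_j,\D_i)=0$ for $i<j$. We denote the exact projection functors by $E\mapsto E_i\in\D_i$. For $n=2$ they fit into a triangle $E_2\to E\to E_1\to E_2[1]$. A subcategory is \emph{admissible} if its inclusion has both adjoints. In a smooth and proper category, every factor of a semiorthogonal decomposition is admissible (see \cite{BK} and \cite{O2}).

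Let $\sigma_i=(Z_i,\A_i)$ be a stability condition on $\D_i$ with respect to $v_i\colon K(\D_i)\to\Lambda_i$, with slicing $\Pd_i$ and mass $m_i$. On $\D$ we use the lattice $\Lambda=\bigoplus_i\Lambda_i$ and the map $v(E)=(v_i(E_i))_i$. For $n>2$, the following statement is obtained by induction.

\begin{proposition}[{\cite[Lemma 2.1]{CP}}]
If \eqref{eq:glue} holds, then
$$\A\coloneqq\{E\in\D\mid E_i\in\A_i\textnormal{ for all }i\}$$
is the heart of a bounded t-structure. It is the extension closure of the $\A_i$.
\end{proposition}

The inclusions $\A_i\to\A$ and the projections $\A\to\A_i$ are exact, and $Z(E)\coloneqq\sum_iZ_i(E_i)$ is a stability function on $\A$.

\begin{definition}
We call $\gl(\sigma_1,\dots,\sigma_n)\coloneqq(Z,\A)$ the \emph{glued pair}. Whenever we use this term, it is understood that each $\sigma_i$ has the support property and that \eqref{eq:glue} holds.
\end{definition}

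\section{The Harder--Narasimhan property for glued pairs}

We first check that the finiteness in Corollary \ref{cor:finite} is inherited by the glued pair.

\begin{lemma}\label{lem:finiteglued}
Let $(Z,\A)$ be a glued pair, $E\in\A$ and $t\in\R$. The subobjects $F\subseteq E$ with $\Re Z(F)\leq t$ have only finitely many classes in $\Lambda$.
\end{lemma}
\begin{proof}
Each $F_j$ is a subobject of $E_j$ in $\A_j$, so $\Re Z_j(F_j)\geq-m_j(E_j)$ by Lemma \ref{lem:mass}. As a consequence, $\Re Z_i(F_i)\leq t+\sum_{j\neq i}m_j(E_j)$ for every $i$. By Corollary \ref{cor:finite}, this leaves finitely many possibilities for $v_i(F_i)$.
\end{proof}

\begin{theorem}\label{thm:HN}
Every glued pair is a pre-stability condition.
\end{theorem}
\begin{proof}
By \cite[Proposition 2.4]{B1}, it suffices to exclude infinite descending chains of subobjects with strictly increasing phases, and infinite chains of quotients with strictly decreasing phases.

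Let $E^1\supseteq E^2\supseteq\cdots$ be a chain of the first kind. Then $0<\phi(E^1)<1$ and $\Im Z(E^j)\leq\Im Z(E^1)$. Since $\phi(E^j)\geq\phi(E^1)$, we get
$$\Re Z(E^j)\leq|\cot(\pi\phi(E^1))|\,\Im Z(E^1).$$
By Lemma \ref{lem:finiteglued} the $E^j$ have finitely many classes. This is impossible, as their phases are distinct.

Let $E^1\twoheadrightarrow E^2\twoheadrightarrow\cdots$ be a chain of the second kind. For $j\geq2$ we have $\phi(E^j)\leq\phi(E^2)<1$, and hence
$$\Re Z(E^j)\geq-|\cot(\pi\phi(E^2))|\,\Im Z(E^1).$$
Thus $\Re Z$ is bounded above on the kernels of the maps $E^1\to E^j$. These kernels have finitely many classes by Lemma \ref{lem:finiteglued}. The same then holds for the $E^j$, which is again a contradiction.
\end{proof}

\begin{remark}
In particular, the hypothesis in \cite[Theorem 3.5]{EH} that the glued pair be a pre-stability condition is always satisfied.
\end{remark}

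\section{Support property for glued pairs}

Throughout this section $\D=\langle\D_1,\D_2\rangle$ and $\sigma=(Z,\A)=\gl(\sigma_1,\sigma_2)$. By Theorem \ref{thm:HN} the mass $m$ of $\sigma$ is defined, and Lemma \ref{lem:mass} applies to it. Every $E\in\A$ sits in a short exact sequence $0\to E_2\to E\to E_1\to0$.

\subsection{Characterising the support property}

For $0<\epsilon\leq\frac12$ we set
$$\A_\epsilon\coloneqq\{E\in\A\mid E_1\in\Pd_1(1-\epsilon,1]\textnormal{ and }E_2\in\Pd_2(0,\epsilon]\}.$$

\begin{theorem}\label{thm:crit}
For any $0<\epsilon\leq\frac12$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ has the support property.
\item There is $C>0$ such that $|Z_1(E_1)|\leq Cm(E)$ for all $E\in\A_\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
As $|Z_1(E_1)|$ is bounded by a multiple of $\|v(E)\|$, (1) implies (2) by Remark \ref{rem:basic}(3).

Assume (2). Let $E\in\A$ be $\sigma$-semistable of phase $\phi$ and put $N=|Z(E)|=m(E)$. Since $\sigma_1$ and $\sigma_2$ have the support property, it is enough to bound $m_1(E_1)+m_2(E_2)$ by a fixed multiple of $N$. If $\phi=1$, then $E_i\in\Pd_i(1)$ and this sum equals $N$. From now on we assume $\phi<1$.

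Consider the exact sequences $0\to E_i'\to E_i\to E_i''\to0$ in $\A_i$ with
$$E_1'\in\Pd_1(1-\epsilon,1],\quad E_1''\in\Pd_1(0,1-\epsilon],\quad E_2'\in\Pd_2(\epsilon,1],\quad E_2''\in\Pd_2(0,\epsilon].$$
The first $\sigma_2$-HN-factor of $E_2$ is a subobject of $E$, and the last $\sigma_1$-HN-factor of $E_1$ is a quotient of $E$. Hence the phases of $E_2'$ lie in $(\epsilon,\phi]$ and those of $E_1''$ lie in $[\phi,1-\epsilon]$. By concavity, $\sin(\pi\psi)\geq\min\{\sin(\pi\epsilon),\sin(\pi\phi)\}$ for $\psi$ in either interval. Both objects satisfy $\Im Z\leq\Im Z(E)=N\sin(\pi\phi)$. Writing $s=1/\sin(\pi\epsilon)$, we obtain
\begin{equation}\label{eq:outer}
m_2(E_2')\leq sN\quad\textnormal{and}\quad m_1(E_1'')\leq sN.
\end{equation}

Let $K=\Ker(E\to E_1'')$ and $M=K/E_2'$. Then $M_1=E_1'$ and $M_2=E_2''$, so that $M\in\A_\epsilon$. By \eqref{eq:outer} we have $|Z(K)|\leq(1+s)N$ and $|Z(M)|\leq(1+2s)N$. The two parts of Lemma \ref{lem:mass} now give
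$$m(K)\leq(4+s)N\quad\textnormal{and}\quad m(M)\leq|Z(M)|+5m(K)\leq(21+7s)N.$$
By (2), it follows that $|Z_1(E_1')|\leq C(21+7s)N$. Therefore $|Z_2(E_2'')|\leq|Z(M)|+|Z_1(E_1')|$ is also bounded by a fixed multiple of $N$. Finally, Remark \ref{rem:basic}(2) yields $m_1(E_1')\leq\sqrt2\,|Z_1(E_1')|$ and $m_2(E_2'')\leq\sqrt2\,|Z_2(E_2'')|$. Together with \eqref{eq:outer}, this is the required bound.
\end{proof}

\begin{corollary}\label{cor:gap}
If $\Hom^1_\D(\Pd_1(1-\epsilon,1],\Pd_2(0,\epsilon])=0$ for some $0<\epsilon\leq\frac12$, then $\sigma$ is a stability condition.
\end{corollary}
\begin{proof}
Every $E\in\A_\epsilon$ splits as $E_1\oplus E_2$, so $m(E)\geq m(E_1)\geq|Z_1(E_1)|$.
\end{proof}

\begin{remark}
Condition \eqref{eq:CP2} implies this vanishing for $\epsilon=\min\{\alpha,1-\alpha\}$. Thus Corollary \ref{cor:gap} contains \cite[Proposition 3.1]{EH}.
\end{remark}

\subsection{Gluing with a regular factor}

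\begin{definition}\label{def:reg}
A stability condition with slicing $\Pd$ is called
\begin{enumerate}
\item \emph{generated at phase $1$} if there are $G\in\Pd(0,1]$ and $\epsilon\in(0,1)$ such that $\Hom(G,E)\neq0$ for every semistable $E$ of phase in $(1-\epsilon,1]$;
\item \emph{cogenerated at phase $0$} if there are $Y\in\Pd(0,1)$ and $\epsilon\in(0,1)$ such that $\Hom(E,Y)\neq0$ for every semistable $E$ of phase in $(0,\epsilon]$;
\item \emph{regular} if it has both properties.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:reg}
Note that $Y$ may not have an HN-factor of phase $1$. In both conditions $\epsilon$ can be decreased freely. Passing to the first, respectively last, HN-factor, we see that the non-vanishing extends to all non-zero objects of $\Pd(1-\epsilon,1]$, respectively $\Pd(0,\epsilon]$.
\end{remark}

\begin{proposition}\label{prop:left}
If $\D_2$ is admissible and $\sigma_1$ is generated at phase $1$, then $\sigma$ is a stability condition.
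\end{proposition}
\begin{proof}
Let $G$ and $\epsilon$ be as in Definition \ref{def:reg}(1), and let $j^*$ be the left adjoint of $\D_2\hookrightarrow\D$. By \eqref{eq:glue} we have $\Hom(j^*G,\A_2[k])=0$ for $k\leq0$, so all the $\sigma_2$-phases of $j^*G$ are greater than $1$. There are finitely many of them. After decreasing $\epsilon$, we may assume that they are greater than $1+\epsilon$ and that $\epsilon\leq\frac12$. Then $\Hom^1(G,B)=0$ for all $B\in\Pd_2(0,\epsilon]$. If $I$ is a quotient of $G$ in $\A_1$ with kernel $K$, then $\Hom(K,B)=0$ by \eqref{eq:glue}, and therefore $\Hom^1(I,B)=0$ as well.

By Corollary \ref{cor:gap}, it remains to show that every $0\neq A\in\Pd_1(1-\epsilon,1]$ has a finite filtration by quotients of $G$. Choose $\psi\in(0,1-\epsilon]$ such that $G\in\Pd_1(\psi,1]$, and let $\ell=\ell_{(\psi,1]}$. By Remark \ref{rem:basic}, there is $c>0$ such that $\ell\geq c$ on the non-zero objects of $\Pd_1(\psi,1]$. Let $I\subseteq A$ be the image of a non-zero morphism $G\to A$. Then $I\in\Pd_1(\psi,1]$ and $A/I\in\Pd_1(1-\epsilon,1]$, with $0\leq\ell(A/I)\leq\ell(A)-c$. Repeating this with $A/I$, we reach the zero object after finitely many steps.
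\end{proof}

Since the interval $(0,1]$ is half-open, this proof does not dualise. On the other side we need Theorem \ref{thm:crit} itself.

\begin{proposition}\label{prop:right}
If $\D_1$ is admissible and $\sigma_2$ is cogenerated at phase $0$, then $\sigma$ is a stability condition.
\end{proposition}
\begin{proof}
Let $i^!$ be the right adjoint of $\D_1\hookrightarrow\D$. For $B\in\A_2$, condition \eqref{eq:glue} says that the $\sigma_1$-phases of $i^!B[1]$ are at most $1$. Hence $Q(B)\coloneqq H^0_{\A_1}(i^!B[1])$ defines a left exact functor $Q\colon\A_2\to\A_1$, with a natural isomorphism
$$\Hom^1_\D(A,B)\cong\Hom_{\A_1}(A,Q(B))\quad\textnormal{for }A\in\A_1.$$
For $A\in\A_1$ we define
$$\lambda(A)\coloneqq\sup\{-\Re Z_1(A')\mid A'\subseteq A\}.$$
It lies in $[0,m_1(A)]$ by Lemma \ref{lem:mass}. If $0\to A'\to A\to A''$ is exact, then $\lambda(A')\leq\lambda(A)\leq\lambda(A')+\lambda(A'')$. We claim that for small $\epsilon\leq\frac14$ we have
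\begin{equation}\label{eq:claim}
\lambda(Q(B))\leq\tfrac12\Re Z_2(B)\quad\textnormal{for all }B\in\Pd_2(0,\epsilon].
\end{equation}

Let $Y$ be as in Definition \ref{def:reg}(2) and put $L=\lambda(Q(Y))$. Choose $\psi\in[\frac12,1)$ with $Y\in\Pd_2(0,\psi]$, and set $\ell=\ell_{(0,\psi]}$ and $\kappa=1/\cos(\pi\psi/2)$. Fix $R>0$ with $\kappa L/R\leq\frac18$. Every non-zero subobject $I\subseteq Y$ lies in $\Pd_2(0,\psi]$, so $\Im Z_2(I)>0$ and $|Z_2(I)|\leq\kappa\ell(I)$. By Corollary \ref{cor:finite}, there is $c>0$ such that $\Im Z_2(I)\geq c$ whenever $|Z_2(I)|\leq R$. Therefore
\begin{equation}\label{eq:one}
1\leq\frac{\kappa\,\ell(I)}{R}+\frac{\Im Z_2(I)}{c}\quad\textnormal{for all }0\neq I\subseteq Y.
\end{equation}
We take $\epsilon\leq\frac14$ as in Definition \ref{def:reg}(2) and so small that $L\sin(\pi\epsilon)/c\leq\frac18$.

Given $B\in\Pd_2(0,\epsilon]$, put $B^0=B$. As long as $B^j\neq0$, let $B^{j+1}$ be the kernel of a non-zero morphism $B^j\to Y$. Such a morphism exists by Remark \ref{rem:reg}, because $B^j\in\Pd_2(0,\epsilon]$. Suppose that $k$ steps have been made. We sum \eqref{eq:one} over the $k$ quotients $B^j/B^{j+1}$. Since $\ell$ and $\Im Z_2$ are non-negative on $B^k$, we obtain
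$$k\leq\frac{\kappa\,\ell(B)}{R}+\frac{\Im Z_2(B)}{c}\leq\Big(\frac\kappa R+\frac{\sin(\pi\epsilon)}{c}\Big)|Z_2(B)|.$$
Thus the process ends with $B^k=0$ for some $k$ satisfying this bound. The left exactness of $Q$ now gives
$$\lambda(Q(B))\leq kL\leq\tfrac14|Z_2(B)|\leq\tfrac12\Re Z_2(B),$$
which proves \eqref{eq:claim}.

Let $E\in\A_\epsilon$, and write $x=-\Re Z_1(E_1)$ and $y=\Re Z_2(E_2)$. The extension class of $E$ is a morphism $\mu\colon E_1\to Q(E_2)$. The extension splits over $\Ker\mu$, so $\Ker\mu$ lifts to a subobject of $E$. By Lemma \ref{lem:mass} and \eqref{eq:claim}, we get
$$m(E)\geq-\Re Z_1(\Ker\mu)\geq x-\lambda(Q(E_2))\geq x-\tfrac12y.$$
We also have $m(E)\geq\Re Z(E)=y-x$. Twice the first inequality plus the second gives $x\leq3m(E)$. As $\epsilon\leq\frac14$, it follows that $|Z_1(E_1)|\leq\sqrt2\,x\leq3\sqrt2\,m(E)$, and Theorem \ref{thm:crit} applies.
\end{proof}

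\section{Regular stability conditions}

We now go through the cases (a)--(d). On varieties we use the numerical Grothendieck group as the lattice. Note that regularity is preserved by equivalences of categories, including shifts.

\subsection{Algebraic stability conditions and curves}

A stability condition is \emph{algebraic} if, for some $t\in\R$, the heart $\Pd(t,t+1]$ is of finite length and has finitely many simple objects.

\begin{lemma}\label{lem:alg}
Algebraic stability conditions are regular.
\end{lemma}
\begin{proof}
We may assume $t\in[0,1)$. The simple objects of $\mathcal B=\Pd(t,t+1]$ are semistable. Let $G$ be the sum of those of phase at most $1$. A semistable object of phase in $(t,1]$ lies in $\mathcal B$, and any of its simple subobjects is a summand of $G$. This gives generation at phase $1$.

If $t=0$, the phases of the objects of $\mathcal B$ are bounded below by the smallest phase of a simple object. The second condition is then empty for small $\epsilon$. If $t>0$, let $Y[1]$ be the sum of the simple objects of phase greater than $1$, so that $Y\in\Pd(0,t]$. For $E$ semistable of phase in $(0,t]$, the object $E[1]$ lies in $\mathcal B$, and any of its simple quotients is a summand of $Y[1]$.
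\end{proof}

\begin{lemma}\label{lem:curve}
Every stability condition on a smooth projective curve $C$ is regular.
\end{lemma}
\begin{proof}
Let $g$ be the genus. If $g=0$, every stability condition is algebraic by \cite{Ok}. If $g\geq1$, every stability condition lies in the $\widetilde{\mathrm{GL}}{}^+(2,\R)$-orbit of slope stability by \cite[Theorem 2.7]{M}. This action preserves the semistable objects and the order of their phases. Up to shift, two cases remain.

\textbf{Case 1:} The heart is $\Coh(C)$. Semistable objects of phase close to $1$ are torsion sheaves or bundles of large slope, and those of phase close to $0$ are bundles of very negative slope. By Riemann--Roch we can take $G=Y=\Ot_C$.

\textbf{Case 2:} The heart is the tilt of $\Coh(C)$ at a slope $\mu\in\R$. Semistable objects of phase close to $1$ have the form $F[1]$, for a bundle $F$ of slope in $(\mu-1,\mu]$. If $L$ is a line bundle of degree less than $\mu-g$, then $\chi(L,F)>0$, so we can take $G=L[1]$. Semistable objects of phase close to $0$ are bundles. For $Y$ we take a skyscraper sheaf, whose phase now lies in $(0,1)$.
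\end{proof}

\subsection{Surfaces}

Let $S$ be a smooth projective surface and let $\omega,B\in\mathrm{NS}(S)_\R$ with $\omega$ ample. We write $(r,c,s)$ for the components of $e^{-B}\ch$. The stability condition $\sigma_{\omega,B}$ of \cite{B2} and \cite{AB} has central charge
$$Z=-s+\tfrac12\omega^2r+i\,\omega\cdot c.$$
Its heart is the tilt of $\Coh(S)$ at the value $0$ of the slope $\omega\cdot c/r$. It has the support property, and there is a constant $C_\omega$ such that its semistable objects satisfy
\begin{equation}\label{eq:BG}
c^2-2rs+C_\omega(\omega\cdot c)^2\geq0,
\end{equation}
see \cite[Theorems 6.10 and 6.13]{MS}.

\begin{lemma}\label{lem:surface}
The stability condition $\sigma_{\omega,B}$ is regular.
\end{lemma}
\begin{proof}
If $E\in\Pd(1)$, then $H^0(E)$ has finite length and $H^{-1}(E)$ is zero or slope semistable of slope $0$. Hence $\Hom(E,L)=0$ for every line bundle $L$, and $\Hom(E,L[1])=0$ if $L$ has negative slope. It follows that $L\in\Pd(0,1)$ if its slope is positive, and $L[1]\in\Pd(0,1)$ if its slope is negative.

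Fix an ample divisor $H$ and consider $\mathcal S=\{\Ot(jH),\Ot(-jH)[1]\mid j\geq j_0\}$. For $j_0$ large, every $G\in\mathcal S$ lies in $\Pd(0,1)$, and so do the twists $G(\pm K_S)$. We enumerate $\mathcal S$ and let $G_k$ be the sum of its first $k$ members.

Assume that $\sigma_{\omega,B}$ is not generated at phase $1$. Then there are semistable objects $E_k$ in the heart with $\phi(E_k)\to1$ and $\Hom(G_k,E_k)=0$. By the support property, a subsequence of $v(E_k)/|Z(E_k)|$ converges to a class $\gamma=(r,c,s)$ with $Z(\gamma)=-1$. Fix $G\in\mathcal S$. For large $k$ we have $\phi(E_k)>\phi^+(G(K_S))$, so Serre duality gives $\Hom^p(G,E_k)=0$ for $p\geq2$. These groups also vanish for $p\leq0$. Therefore
\begin{equation}\label{eq:chi}
\chi(G,\gamma)\leq0\quad\textnormal{for all }G\in\mathcal S.
\end{equation}
Since $\omega\cdot c=0$, inequality \eqref{eq:BG} and the Hodge index theorem give $2rs\leq c^2\leq0$. As $s=1+\frac12\omega^2r$, this forces $r\leq0$. If $r=0$, then $c=0$, so $\gamma$ is the class of a point and $\chi(\Ot(jH),\gamma)=1$. If $r<0$, then $\chi(\Ot(-jH)[1],\gamma)=-\frac12rH^2j^2+O(j)$ is positive for large $j$. Both cases contradict \eqref{eq:chi}.

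Now assume that $\sigma_{\omega,B}$ is not cogenerated at phase $0$. We obtain semistable objects $E_k$ in the heart with $\phi(E_k)\to0$ and $\Hom(E_k,G_k)=0$, and a limit class $\gamma$ with $Z(\gamma)=1$. For $G\in\mathcal S$ and large $k$ we have $\phi(E_k)<\phi^-(G(-K_S))$. As above, this gives $\chi(\gamma,G)\leq0$. This time $s=\frac12\omega^2r-1$, so $2rs\leq c^2\leq0$ forces $r\geq0$. If $r=0$, then $-\gamma$ is the class of a point and $\chi(\gamma,\Ot(-jH)[1])=1$. If $r>0$, then $\chi(\gamma,\Ot(jH))>0$ for large $j$. Again we reach a contradiction.
\end{proof}

For K3 surfaces we can treat the whole component $\Stab^\dagger(S)$ of \cite{B2}. We identify $v$ with the Mukai vector, so that $\chi(E,F)=-(v(E),v(F))$. Two facts are needed. For $\sigma\in\Stab^\dagger(S)$, the kernel of $Z$ is the orthogonal complement of a positive definite plane $\Pi\subseteq\Lambda_\R$, by \cite[Theorem 1.1]{B2}. Moreover, every $w\in\Lambda$ with $w^2>0$ is the class of a $\sigma$-semistable object, by \cite[Theorem 6.8]{BM}.

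\begin{lemma}\label{lem:K3}
If $S$ is a projective K3 surface, every $\sigma\in\Stab^\dagger(S)$ is regular.
\end{lemma}
\begin{proof}
Let $u\in\Pi$ be the vector with $Z(u)=1$, and let $C$ be a constant for the support property. On the compact sets
$$K_\pm=\{\gamma\in\Lambda_\R\mid Z(\gamma)=\pm1,\ \|\gamma\|\leq C\}$$
we have $(u,\gamma)=\pm u^2$. Choosing rational rays close to $\mp u$, we find $w_\pm\in\Lambda$ with $w_\pm^2>0$ and $\Im Z(w_\pm)>0$, such that $(w_\pm,\gamma)<0$ on $K_\pm$. Let $G,Y\in\Pd(0,1)$ be semistable objects of classes $w_-$ and $w_+$ respectively.

If $E$ is semistable of phase sufficiently close to $1$, then $\chi(G,E)>0$ by compactness, and $\phi(E)>\phi(G)$. By Serre duality $\Hom^p(G,E)=0$ for $p\neq0,1$, so $\Hom(G,E)\neq0$. If the phase of $E$ is sufficiently close to $0$, then $\chi(E,Y)>0$ and $\phi(E)<\phi(Y)$. In the same way we get $\Hom(E,Y)\neq0$.
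\end{proof}

\subsection{The gluing theorem}

\begin{theorem}\label{thm:main}
Let $\D=\langle\D_1,\dots,\D_n\rangle$ and let $\sigma_i$ be stability conditions on the $\D_i$ which satisfy \eqref{eq:glue}.
\begin{enumerate}
\item The pair $\gl(\sigma_1,\dots,\sigma_n)$ is a pre-stability condition.
\item If $\D$ is smooth and proper and all but at most one of the $\sigma_i$ are regular, in particular if all but one are of the types \textup{(a)--(d)}, then it is a stability condition.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part is Theorem \ref{thm:HN}. The types (a)--(d) are regular by Lemmas \ref{lem:alg}--\ref{lem:K3}. Suppose that $\sigma_i$ is regular for all $i\neq k$. Every subcategory $\langle\D_i,\dots,\D_j\rangle$ is admissible in $\D$, and hence in any larger subcategory of this form. Since glued hearts are extension closures, condition \eqref{eq:glue} persists when we group consecutive factors, and the result of gluing does not depend on the grouping.

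Starting from $\sigma_k$, we add $\sigma_{k+1},\dots,\sigma_n$ one at a time on the right. Each step gives a stability condition by Proposition \ref{prop:right}. We then add $\sigma_{k-1},\dots,\sigma_1$ one at a time on the left, using Proposition \ref{prop:left}.
\end{proof}

\begin{example}
Let $\widetilde X$ be the blow-up of a smooth projective variety $X$ along a point or a smooth curve $W$. By \cite{O1}, the category $D^b(\widetilde X)$ has a semiorthogonal decomposition into one copy of $D^b(X)$ and several copies of $D^b(W)$. By Theorem \ref{thm:main}, arbitrary numerical stability conditions on these factors glue to a stability condition as soon as their hearts satisfy \eqref{eq:glue}. The same holds for every mutation of this decomposition, for projective bundles over curves, and for any smooth and proper gluing of curves and exceptional objects.
\end{example}

\appendix
\section{A glued pair without the support property}

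The following example shows that \eqref{eq:glue} does not imply the support property in general, even if $\D$ is proper and both factors are admissible.

\begin{example}
Let $\D$ be the direct sum, over $n\geq1$, of copies of the bounded derived category of the $A_2$-quiver. In the $n$-th copy, let $0\to B_n\to P_n\to A_n\to0$ be the non-split extension of the two simple representations. Let $\D_1$ and $\D_2$ be generated by the $A_n$ and the $B_n$ respectively, with their standard hearts. Then $\D=\langle\D_1,\D_2\rangle$, both factors are admissible, and \eqref{eq:glue} holds.

Take $\Lambda_1=\Lambda_2=\Z^2$, with $Z_1(x,y)=Z_2(x,y)=x+iy$ and
$$v_1(A_n)=(-n,1),\qquad v_2(B_n)=(n,1).$$
Both hearts are semisimple and both central charges are isometries, so we obtain two stability conditions. In the glued heart $Z(P_n)=2i$. The only proper non-zero subobject of $P_n$ is $B_n$, whose phase is less than $\frac12$. Thus every $P_n$ is stable, whereas $\|v(P_n)\|\to\infty$. The glued pair is therefore a pre-stability condition which does not have the support property with respect to $\Lambda_1\oplus\Lambda_2$.
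\end{example}

\end{document}
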